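# A short proof of the competitive ratio of Relative Weight for weighted makespan with restarts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amouzandeh, Jansen, Pirotton, van Stee and Wambsganz proved that their online algorithm Relative Weight has competitive ratio exactly $R\approx1.273986$ for minimizing the weighted makespan of equal-length jobs on one machine with restarts. We give a short direct proof. For any job, a backward scan selects one block of the online schedule. The bound then follows in three cases, according to the weight of the block's job that an optimal schedule finishes last. The proof works for every value of the algorithm's weight threshold in $[1.06,1.08]$, which includes the original value.

## 1. Introduction

Finitely many jobs of equal length arrive over time at a single machine. By scaling time, we take the length to be $1$. Job $j$ has a release time $r_j\ge0$ and a weight $w_j>0$, and it becomes known at time $r_j$. A running job may be interrupted, but it then loses all its progress. The objective is to minimize the *weighted makespan* $\max_j w_jC_j$, where $C_j$ is the completion time of $j$.

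Let $\mathrm{OPT}$ be the optimal offline value. It is attained by a schedule without interruptions. The competitive ratio of an online algorithm is the supremum, over all inputs, of its value divided by $\mathrm{OPT}$.

### Known results

For equal-length jobs, the optimal deterministic ratio is $(1+\sqrt5)/2$ without restarts (Li [2]). It is about $1.4656$ if one restart is allowed in total (Liang et al. [3]). For unlimited restarts, the best known bounds are due to Amouzandeh, Jansen, Pirotton, van Stee and Wambsganz [1]. They prove a lower bound of about $1.238$. Their main result is that the following algorithm has ratio exactly $R\approx1.273986$, the unique positive root of

$$P(x)=6x^5-5x^4-x^3-x^2-x-2 .$$

Call a job *pending* if it is released and unfinished, and put

$$q(s)=\frac{s+2}{R}-1 .$$

**Algorithm Relative Weight (RW), with threshold $\Delta>1$.**

1. Whenever the machine is free and some job is pending, start a heaviest pending job.
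2. Suppose the running job $x$ was last started at time $s$. If a job of weight greater than $\Delta w_x$ is released at a time $u<q(s)$, interrupt $x$ and apply rule 1.

Jobs released at the same instant are seen together. The threshold used in [1] is $\Delta=\sqrt[4]{(3+3/R)/4}$, which lies between $1.075$ and $1.076$.

> **Theorem.** For every $\Delta\in[1.06,\,1.08]$, the competitive ratio of RW is exactly $R$.

### What is new

The algorithm and the ratio are those of [1]. Our contribution is a simpler proof, which also gives the range of $\Delta$ and an explicit family of tight inputs.

The proof in [1], the only previous one we know of, studies a minimal counterexample. It takes the interruption-free sequence of jobs ending with a job of maximum weighted completion time, and proves seven structural properties of that sequence. Two of them need long nested case analyses: that the last job of the sequence is its lightest, and that no job completes before the sequence. The proof also maximizes about a dozen different ratios over the possible lengths of the sequence.

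We need neither a minimal counterexample nor these structural properties. We use a different part of the schedule, a *block* that extends backwards until it meets idle time or a weight gap of factor more than $\Delta$. A block may contain any mixture of completions and interruptions. The gap bounds the release times of all its jobs at once. Light jobs inside the block are handled by one observation: going backwards, the minimum weight falls by at most a factor $\Delta$ per unit of time.

We keep three ideas from [1]: the elementary Fact 1, the contraction of $q$ towards its fixed point, and the treatment of a full chain of interruptions in Case 2. Everything we use is proved below.

## 2. Preliminaries

### Constants

Write $x^+=\max\{x,0\}$ and put

$$\rho=R-1,\qquad T=\frac{2-R}{R-1},\qquad \varphi_m=1-R^{-m}\quad(m=0,1,2,\dots).$$

Then

$$q(s)=T-\frac{T-s}{R},\qquad\text{and}\qquad q(s)<s+1\ \text{ for } s\ge0. \tag{1}$$

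Since $P(1.273)<0<P(1.274)$, we have

$$1.273<R<1.274,\qquad R^4<2.64<T<\tfrac83<R^5. \tag{2}$$

These estimates suffice for every numerical comparison in the paper. The next lemma collects the arithmetic we need about the quantity

$$E_m=\max\{\,T\varphi_m,\ \rho+(T-1)\varphi_m\,\}.$$

**Lemma 1.** *We have $T\varphi_4=6\rho$ and $E_0=\rho$. For all $m\ge0$,*

$$T\varphi_m\le E_m\le\rho\,(m+2)\qquad\text{and}\qquad E_m\le\tfrac54\,\rho\,(m+1).$$

*Proof.* Summing a geometric series gives $T\varphi_m=\rho\sum_{i=1}^m T/R^i$. Thus $T\varphi_4=6\rho$ is equivalent to $(2-R)(R^3+R^2+R+1)=6R^4(R-1)$, which is the equation $P(R)=0$.

By (2), the term $T/R^i$ exceeds $1$ exactly when $i\le4$. So $T\varphi_m-\rho m$ is largest at $m=4$, where it equals $2\rho$.

For $m\ge2$ we have $\varphi_m>1/3>\rho$, and hence $E_m=T\varphi_m\le\rho(m+2)$. This proves both bounds for $m\ge3$, where $m+2\le\frac54(m+1)$. For $m\le2$, both bounds follow from

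$$\frac{E_0}{\rho}=1,\qquad \frac{E_1}{\rho}=1+\frac{T-1}{R}<2.5,\qquad \frac{E_2}{\rho}=\frac TR+\frac T{R^2}<3.75. \qquad\square$$

### Runs

A *run* is one attempt by RW to process a job. Its weight is the weight of that job. A run is either *complete*, with length $1$, or *interrupted*, with length less than $1$.

Suppose a run of $x$ is interrupted at time $u$. Every pending job released before $u$ has weight at most $\Delta w_x$, since otherwise $x$ would not have been started or would have been interrupted earlier. So the job started at $u$ is released at $u$ and has weight greater than $\Delta w_x$. We call it the *interrupter* of the run. Distinct interrupted runs have distinct interrupters.

**Fact 1.** *Suppose $[s,e]$ is a run of job $x$, and job $v$ has a later run. If $w_v>w_x$, then $r_v>s$. If $w_v>\Delta w_x$, then $r_v\ge\min\{e,q(s)\}$.*

The first statement holds by rule 1. If the second failed, the release of $v$ would interrupt the run before time $e$.

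**Fact 2.** *If two runs start at times $s<s'<s+1$, then the later run is more than $\Delta$ times as heavy as the earlier one.*

Indeed, every run starting in $[s,s')$ is shorter than $1$. It is therefore interrupted and followed at once by a run more than $\Delta$ times as heavy.

**Lemma 2.** *Suppose consecutive runs fill the interval $[t_0,C]$, at most $k$ of them are complete, and at most $m$ are interrupted. Then for every $t\ge t_0$,*

$$C\le t+k+(T-t)^+\varphi_m .$$

*Proof.* The right side is nondecreasing in $t$ and $m$. So we may assume that $t=t_0$ and that exactly $m$ runs are interrupted. Let $W_i$ be the total length of the first $i$ interrupted runs. Then $C\le t+k+W_m$.

By (1), an interrupted run starting at $s$ has length less than $q(s)-s=(1-1/R)(T-s)$. In particular, if $t\ge T$, no run is interrupted and we are done. Otherwise, the $i$th interrupted run starts no earlier than $t+W_{i-1}$, so its length is at most $(1-1/R)(T-t-W_{i-1})$. That is,

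$$T-t-W_i\ \ge\ \frac{T-t-W_{i-1}}{R}.$$

Hence $T-t-W_m\ge(T-t)R^{-m}$, which says $W_m\le(T-t)\varphi_m$. $\square$

## 3. The upper bound

Fix an input, an optimal schedule without interruptions, and any job $z$. Scale the weights so that $w_z=1$, and let $C$ be the time at which RW completes $z$. We show that $C\le R\cdot\mathrm{OPT}$.

### The block

Initially the block consists of the complete run of $z$. Repeat the following step for as long as possible.

> Let $\mu$ be the minimum weight of a run in the block. If some run ends exactly where the block begins and has weight at least $\mu/\Delta$, add it to the block.

Let $[b,C]$ be the final block, and let $m$ be its number of interrupted runs. Let $H$ be the set of jobs that have a run in the block, whether or not they finish in it. Put $k=|H|$ and $r=\min_{j\in H}r_j$.

**Claim A.** *Job $z$ is not the interrupter of any run in the block. In particular, $m\le k-1$.*

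*Proof.* From time $r_z$ until time $C$, RW starts only jobs of weight at least $1$. A run interrupted by $z$ ends at $r_z$ and has weight less than $1/\Delta$, so it is not added. The interrupters of the block's $m$ interrupted runs are therefore distinct jobs of $H\setminus\{z\}$. $\square$

**Claim B.** $C\le Rr+k+E_m$.

*Proof.* We first show that

$$b\le r\qquad\text{or}\qquad 1\le b\le Rr+\rho. \tag{3}$$

If no run ends at $b$, then $b\le r$, because RW does not idle while a job is pending.

Otherwise some run $[s,b]$ was not added, so every job of $H$ is more than $\Delta$ times as heavy as this run. Fact 1 gives $r\ge\min\{b,q(s)\}$. If the minimum is $b$, then $b\le r$. If not, then $q(s)<b$, so the run is complete and $b=s+1\ge1$. In that case $r\ge q(b-1)$, which is equivalent to $b\le Rr+\rho$. This proves (3).

Lemma 2 gives $C\le b+k+(T-b)^+\varphi_m$. In the first alternative of (3), this is at most $Rr+k+T\varphi_m$. In the second, it is at most $Rr+k+\rho+(T-1)\varphi_m$. $\square$

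### Three cases

Let $y$ be the job of $H$ that the **optimal** schedule completes last. Then

$$\mathrm{OPT}\ge w_y\,(r+k).$$

**Case 1: $w_y>\Delta$.** By Claim A and Lemma 1, $E_m\le\frac54\rho k$. Also $1+\frac54\rho<1.3425<1.273\cdot1.06<R\Delta$. So Claim B gives

$$C\le Rr+\bigl(1+\tfrac54\rho\bigr)k\le R\Delta\,(r+k)\le R\cdot\mathrm{OPT}.$$

**Case 2: $1\le w_y\le\Delta$.** If $m=0$ or $m\le k-2$, then $E_m\le\rho k$ by Lemma 1. Claim B then gives $C\le R(r+k)\le R\cdot\mathrm{OPT}$.

Otherwise $m=k-1\ge1$. By Claim A, every job of $H\setminus\{z\}$ is the interrupter of a run in the block, so it is more than $\Delta$ times as heavy as some job of $H$. Hence $z$ is the lightest job of $H$, and all the others have weight greater than $\Delta$. This forces $y=z$.

Let $u$ be the end of the first interrupted run in the block. The $k-1$ jobs of $H\setminus\{z\}$ are released at or after $u$ and precede $z$ in the optimal schedule. Thus $\mathrm{OPT}\ge u+k$. Only $k-2$ runs in $[u,C]$ are interrupted, so Lemmas 2 and 1 give

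$$C\le u+k+T\varphi_{k-2}\le u+Rk\le R\cdot\mathrm{OPT}.$$

**Case 3: $w_y<1$.** Let $[a,e]$ be the last run in the block with weight less than $1$. Let $h\ge1$ be the number of jobs that have a run in $[e,C]$. Put

$$N=a+h+1,\qquad \ell=\lfloor a\rfloor+1 .$$

We first show that $w_y\ge\Delta^{-\ell}$. While the block is built, $\mu$ starts at $1$ and first drops when $[a,e]$ is added. Each drop is by a factor of at most $\Delta$. By Fact 2, the runs causing two consecutive drops therefore start at least one time unit apart. All these runs start in $[0,a]$, so there are at most $\ell$ drops. Hence $w_y\ge\Delta^{-\ell}$.

The $h$ jobs run in $[e,C]$ have weight at least $1$. They are released after $a$ by Fact 1, and they all precede $y$ in the optimal schedule. That schedule thus completes the last of them no earlier than $N-1$, and completes $y$ no earlier than $N$. Therefore

$$\mathrm{OPT}\ge\max\{\,N-1,\ \Delta^{-\ell}N\,\}. \tag{4}$$

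One of these $h$ jobs is $z$, so by Claim A at most $h-1$ runs in $[e,C]$ are interrupted. Apply Lemma 2 with $t_0=e$ and $t=a+1\ge\ell$. Since $T\varphi_{h-1}\le\rho(h+1)\le\rho N$ by Lemma 1, we get

$$C\le N+(T-\ell)^+\varphi_{h-1}\le N\bigl(1+\rho\,(1-\ell/T)^+\bigr). \tag{5}$$

If $\ell\ge4$, then $N\ge5$, and (4) and (5) give $C/\mathrm{OPT}\le N/(N-1)\le 5/4<R$.

If $\ell\le3$, they give $C/\mathrm{OPT}\le\Delta^\ell\bigl(1+\rho(1-\ell/T)^+\bigr)$. For $\ell=1,2,3$, this is at most, respectively,

$$1.08\cdot1.172,\qquad 1.08^2\cdot1.069,\qquad 1.08^3 .$$

Each of these numbers is less than $1.27<R$.

In all three cases $C\le R\cdot\mathrm{OPT}$. Since $z$ was arbitrary, the competitive ratio of RW is at most $R$.

## 4. Tightness

Fix $0<\theta<1$ and put $t_i=\theta\,T\varphi_i$ for $i=0,\dots,4$. Release two jobs of weight $1$ at time $t_0=0$. For $i=1,\dots,4$, release a job $J_i$ of weight $1.09^i$ at time $t_i$.

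By (1), $q(t_{i-1})-t_i=(1-\theta)T\varphi_1>0$, so $t_{i-1}<t_i<q(t_{i-1})<t_{i-1}+1$. Since $1.09>\Delta$, each $J_i$ interrupts the run started at $t_{i-1}$. All six jobs are thus processed from scratch starting at time $t_4$, and a job of weight $1$ comes last. By Lemma 1, the value of RW is at least

$$t_4+6=6(1+\theta\rho).$$

Offline, process the jobs without idling in $[0,6]$ in this order: a job of weight $1$, then $J_1,J_4,J_3,J_2$, then the other job of weight $1$. This is feasible because $t_1<q(0)<1$ and $t_2<t_3<t_4<6\rho<2$. The weighted completion times are

$$1,\qquad 2\cdot1.09,\qquad 3\cdot1.09^4,\qquad 4\cdot1.09^3,\qquad 5\cdot1.09^2,\qquad 6,$$

and none exceeds $6$. So the ratio on this input is at least $1+\theta\rho$, which tends to $R$ as $\theta\to1$. This completes the proof of the theorem. $\blacksquare$
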